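\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The min-plus growth exponent beyond all orders]{The growth exponent of the min-plus process on the binary tree beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the min-plus process, each internal vertex of a binary tree returns the sum of its two inputs with probability $p$ and their minimum otherwise. For $p>1/2$ the mean root value grows exponentially with the depth, at a rate $\alpha(p)$. Chen, Derrida, Duquesne, and Shi proved that $\alpha(1/2+\eps)\sim\pi\sqrt{\eps/6}$. We determine $\alpha$ to all orders in $\eps$, together with the first term beyond all orders. If $\theta>0$ solves $\Gamma(1+\theta)^2/\Gamma(1+2\theta)=(1-p)/p$, then
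\[
\alpha(p)=\frac1\theta\log\frac1{2(1-p)}+(C_*+o(1))\,\theta^{3/2}e^{-I/\theta}\qquad(p\downarrow1/2),
\]
where $I>0$ is an explicit integral and $C_*>0$ is expressed through a parameter-free integral equation. The expansion of $\alpha$ in powers of $\sqrt\eps$ therefore converges, but not to $\alpha$. The first term is a lower bound for all $1/2<p\leq2/3$. The asymptotic formula also holds for Bernoulli leaves, and for every nonnegative leaf law of finite positive mean.
\end{abstract}

\subjclass[2020]{Primary: 60J80; Secondary: 60K35, 82B20}
\keywords{min-plus process, series-parallel graph, recursive distributional equation, travelling wave, exponential asymptotics}

\maketitle

\section{Introduction}

Place the value $1$ on each leaf of a binary tree of depth $N$. Independently at each internal vertex, add the values of the two children with probability $p$, and take their minimum otherwise. The root value $X_N$ of this min-plus process satisfies $X_0=1$ and
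\begin{equation}\label{eq:minplus}
X_{n+1}\stackrel{d}{=}\begin{cases}X_n+X_n'&\text{with probability }p,\\ \min(X_n,X_n')&\text{with probability }1-p,\end{cases}
\end{equation}
where $X_n'$ is an independent copy of $X_n$. We ask how fast $X_N$ grows when $p>1/2$, that is, for the value of
\[
\alpha(p):=\lim_{N\to\infty}\frac1N\log\EE[X_N].
\]

The recursion \eqref{eq:minplus} is of the max type surveyed in \cite{AB}. It also describes the distance across the random series-parallel graph of Hambly and Jordan \cite{HJ}, who located the phase transition at $p=1/2$. Answering a question of Pemantle, Auffinger and Cable \cite{AC} proved that at this point $\log X_N/\sqrt{\pi^2N/3}$ converges in law to $\mathrm{Beta}(2,1)$. Morfe \cite{Morfe} extended this to general leaves and described the window $p=1/2+O(1/N)$ by a Hamilton--Jacobi equation. A general framework for such recursions is developed in \cite{CDS,Morfe}.

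Less is known at fixed $p>1/2$. Chen, Derrida, Duquesne, and Shi \cite{CDDS} proved that
\begin{equation}\label{eq:cdds}
\alpha(1/2+\eps)\sim\frac{\pi}{\sqrt6}\sqrt\eps\qquad(\eps\downarrow0),
\end{equation}
which to our knowledge is the sharpest previous result on $\alpha$ near the transition. Ding, He, Liang, and Zheng \cite{DHLZ} showed that $N^{-1}\log X_N\to\alpha(p)$ in $L^1$, and almost surely on the series-parallel graph, so $\alpha$ is also the typical growth rate. They further found the analogue of \eqref{eq:cdds} for the effective resistance. Mendon\c{c}a \cite{Men} simulated the process, observed growth well above the elementary bound $\EE[X_N]\geq(2p)^N$, and studied the mass at zero for Bernoulli leaves.

As pointed out in \cite{Morfe}, the distribution function of $\log X_n$ obeys an equation of Fisher--KPP type, so $\alpha(p)$ may be viewed as the speed of a front. Some equations of this type have an explicit front speed, for instance the Burgers--FKPP equation in its pushed regime \cite{AHR}. We find that the min-plus front misses being explicit by an exponentially small amount. We use the method of comparison functions, or barriers, as in \cite{AC,CDDS,CDS,DHLZ}. The new ingredients are an exact solution of the recursion and a way of matching it to the edge of the front with exponential accuracy.

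In this paper we replace \eqref{eq:cdds} by a formula that contains every order in $\eps$ and the leading exponentially small term. Section~\ref{sec:super} presents the exact solution and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:leaves} treats Bernoulli and general leaves, which are also needed for the upper bound. Section~\ref{sec:edge} constructs the profile of the edge of the front, and Section~\ref{sec:barriers} builds the barriers and proves the theorem. Section~\ref{sec:summary} discusses what remains open. One asymptotic computation is placed in Appendix~\ref{sec:app}.

\section{The super-critical min-plus process}\label{sec:super}

Throughout, $1/2<p<1$ and $\zeta_k:=\zeta(k)$. Write $X_N^Y$ for the root value when the leaves are independent copies of $Y\geq0$, and $\preceq$ for stochastic order. Given the operators, the root value is a nondecreasing, concave, positively homogeneous function of the leaves. Jensen's inequality gives
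\begin{equation}\label{eq:jensen}
\EE[X_N^Y]\leq\EE[Y]\,\EE[X_N].
\end{equation}
Taking $Y=X_k$ shows that $\EE[X_N]$ is submultiplicative. Hence, as noted in \cite{CDDS}, $\alpha(p)$ exists, and it equals $\inf_NN^{-1}\log\EE[X_N]$. It is nondecreasing in $p$.

By monotonicity and homogeneity, $X_1^Y\succeq e^vY$ implies $X_N^Y\succeq e^{Nv}Y$ for all $N$, and likewise for $\preceq$. Together with \eqref{eq:jensen}, this yields
\begin{equation}\label{eq:lowercomp}
X_1^Y\succeq e^vY\ \text{ and }\ 0<\EE[Y]<\infty\quad\Longrightarrow\quad\alpha(p)\geq v.
\end{equation}

\subsection{A power law preserved by the recursion}

Let
\[
B(r,s):=\frac{\Gamma(1+r)\Gamma(1+s)}{\Gamma(1+r+s)}.
\]
The function $\theta\mapsto B(\theta,\theta)$ decreases strictly from $1$ to $0$ on $[0,\infty)$. We may therefore define $\theta_p>0$ and $\alpha_0(p)$ by
\begin{equation}\label{eq:alpha0}
B(\theta_p,\theta_p)=\frac{1-p}{p},\qquad\alpha_0(p):=\frac1{\theta_p}\log\frac1{2(1-p)}.
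\end{equation}

\begin{proposition}\label{prop:power}
Let $\theta=\theta_p$, and let $\PP(Y\leq z)=z^\theta$ for $0\leq z\leq1$.
\begin{enumerate}
\item[(i)] For $0\leq z\leq1$ we have $\PP(X_1^Y\leq z)=2(1-p)z^\theta$.
\item[(ii)] If $1/2<p\leq2/3$, then $\alpha(p)\geq\alpha_0(p)>\log(2p)$. In particular, $\EE[X_N]\geq e^{N\alpha_0(p)}$ for every $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\leq1$ the beta integral gives $\PP(Y+Y'\leq z)=B(\theta,\theta)z^{2\theta}$, while $\PP(\min(Y,Y')\leq z)=2z^\theta-z^{2\theta}$. By \eqref{eq:alpha0} the terms in $z^{2\theta}$ cancel in the mixture. This proves (i).

The condition $p\leq2/3$ means $\theta\leq1$. For $1<z<2$ the density of $X_1^Y$ is
\[
2p\theta^2z^{2\theta-1}\int_{1/2}^{1/z}(u(1-u))^{\theta-1}\,du .
\]
The integrand is nondecreasing on $[1/2,1)$, and its integral over that interval is $B(\theta,\theta)/\theta$. The displayed integral is thus at most $(2/z-1)B(\theta,\theta)/\theta$, and the density is at most
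\[
2(1-p)\theta z^{\theta-1}\cdot z^{\theta-1}(2-z)\leq2(1-p)\theta z^{\theta-1}.
\]
With (i), we get $\PP(X_1^Y\leq z)\leq\min\{1,2(1-p)z^\theta\}=\PP(e^{\alpha_0(p)}Y\leq z)$ for all $z\geq0$. Now apply \eqref{eq:lowercomp}. Finally, $\alpha_0(p)\geq-\log(2-2p)>\log(2p)$, because $\theta\leq1$ and $4p(1-p)<1$.
\end{proof}

\begin{remark}
For example, $\theta_{2/3}=1$ gives $\alpha(2/3)\geq\log(3/2)$. At $p=0.6$ one has $\theta_p\approx0.70$ and $\alpha_0\approx0.32$, whereas $\log(2p)\approx0.18$. The finite-depth exponent reported in \cite{Men} for this $p$ is about $0.35$.
\end{remark}

\subsection{The near-critical exponent}

Let $H(s):=\sum_{j\geq1}s/(j(j+s))$ be the harmonic number function, and put
\[
R(s):=\frac{2H(s)}{\zeta_2\,s}=\frac2{\zeta_2}\sum_{j\geq1}\frac1{j(j+s)},\qquad s\geq0 .
\]
Then $R'<0$, $R(0)=2$, $R(1)=2/\zeta_2>1$ and $R(2)=3/(2\zeta_2)<1$. Define $\sigma\in(1,2)$ and $I\in(0,\sigma\log2)$ by
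\[
R(\sigma)=1,\qquad I:=\int_0^\sigma\log R(s)\,ds .
\]
Their approximate values, which are not used below, are $\sigma\approx1.63$ and $I\approx0.47$. The prefactor in the theorem involves the function
\begin{equation}\label{eq:Q}
Q(s):=\frac{H'(s)-H(s)^2-3\zeta_2}{2H(s)}+\frac1s+\frac{\zeta_2s}4+\frac{2\zeta_3}{\zeta_2},
\end{equation}
which extends smoothly to $s=0$. It also involves the real number $A$ defined in \eqref{eq:A} below, which does not depend on $p$. Set
\[
\Lambda_0:=\zeta_2\sqrt{\frac{|R'(\sigma)|}{\pi}}\;\exp\Bigl(-\int_0^\sigma Q(s)\,ds\Bigr),\qquad C_*:=\tfrac12\Lambda_0e^{\sigma A}.
\]

\begin{theorem}\label{thm:main}
As $p\downarrow1/2$,
\begin{equation}\label{eq:main}
\alpha(p)=\alpha_0(p)+(C_*+o(1))\,\theta_p^{3/2}\,e^{-I/\theta_p}.
\end{equation}
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. In terms of $\eps=p-1/2$, the theorem reads as follows.

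\begin{corollary}\label{cor:series}
As $\eps\downarrow0$, $\alpha(1/2+\eps)$ has an asymptotic expansion in powers of $\sqrt\eps$, beginning with
\[
\frac{\pi}{\sqrt6}\,\eps^{1/2}-\frac{2\zeta_3}{\zeta_2}\,\eps+\frac{\pi}{\sqrt6}\Bigl(\frac{19}5-\frac{6\zeta_3^2}{\zeta_2^3}\Bigr)\eps^{3/2}+\cdots .
\]
For small $\eps$ this series converges to $\alpha_0(1/2+\eps)$, and
\[
\alpha(\tfrac12+\eps)-\alpha_0(\tfrac12+\eps)\sim C_*\,e^{I\zeta_3/\zeta_2}\Bigl(\frac{24\eps}{\pi^2}\Bigr)^{3/4}\exp\Bigl(-\frac{\pi I}{\sqrt{24\eps}}\Bigr).
\]
\end{corollary}

\begin{proof}
By the Taylor series of $\log\Gamma$, the equation for $\theta=\theta_p$ is
\[
\zeta_2\theta^2-2\zeta_3\theta^3+\tfrac72\zeta_4\theta^4-\cdots=\log\frac{1+2\eps}{1-2\eps}=4\eps+O(\eps^3).
\]
Take square roots and apply the analytic inverse function theorem. This shows that $\theta_p$ is analytic in $z:=2\sqrt{\eps/\zeta_2}=\sqrt{24\eps}/\pi$ near $0$, with
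\[
\frac z{\theta_p}=1-\frac{\zeta_3}{\zeta_2}z+\Bigl(\frac{7\zeta_4}{4\zeta_2}-\frac{3\zeta_3^2}{2\zeta_2^2}\Bigr)z^2+O(z^3).
\]
Multiplying by $-z^{-1}\log(1-2\eps)$ and using $\zeta_4/\zeta_2^2=2/5$ gives the convergent series for $\alpha_0$. The remaining claims follow by inserting $1/\theta_p=1/z-\zeta_3/\zeta_2+O(z)$ into \eqref{eq:main}.
\end{proof}

\section{The min-plus process with general leaves}\label{sec:leaves}

Our upper barrier will be a random variable that is not bounded away from zero. The next lemma shows that small leaves, and even zero leaves, cost no more than an arbitrarily small decrease of $p$. Subscripts on $\PP$ and $\EE$ indicate the parameter.

\begin{lemma}\label{lem:bern}
Let $1/2<p'<p$ and $\PP(Y>0)>0$. There exist $c>0$ and $n_0$ such that
\[
\PP_p\bigl(X^Y_{n_0+N}\geq c\,\EE_{p'}[X_N]\bigr)\geq c\qquad\text{for all }N\geq0 .
\]
\end{lemma}

\begin{proof}
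We begin with a second moment bound, which is also used in \cite{DHLZ}. At parameter $p'$ we have $\EE[X_{n+1}]\geq2p'\EE[X_n]$. Since $\min(a,b)^2\leq ab$, we also have $\EE[X_{n+1}^2]\leq2p'\EE[X_n^2]+2\EE[X_n]^2$. The ratio $r_n:=\EE[X_n^2]/\EE[X_n]^2$ thus satisfies $r_{n+1}\leq r_n/(2p')+2$, and so is bounded. By the Paley--Zygmund inequality,
\begin{equation}\label{eq:PZ}
\inf_N\PP_{p'}\bigl(X_N\geq\tfrac12\EE_{p'}[X_N]\bigr)>0 .
\end{equation}

By monotonicity and homogeneity it suffices to treat $Y\in\{0,1\}$. As in \cite[Lemma~2]{Men}, $s_n:=\PP_p(X_n^Y>0)$ satisfies $s_{n+1}=s_n+(2p-1)s_n(1-s_n)$, so $s_n\uparrow1$. Let $Z_n$ have the law of $X_n^Y$ conditioned to be positive, so that $Z_n\geq1$. With probability $ps_n^2/s_{n+1}$, the variable $Z_{n+1}$ is the sum of two independent copies of $Z_n$. Otherwise it is either one copy or the minimum of two, and in both cases it dominates the minimum.

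Choose $n_0$ such that $ps_n^2/s_{n+1}\geq p'$ for all $n\geq n_0$. By induction on $N$, $Z_{n_0+N}$ stochastically dominates $X_N$ at parameter $p'$. The claim follows from \eqref{eq:PZ} and $s_n\geq s_0>0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that $0<Y<\infty$ almost surely, and that $X_1^Y\preceq e^vY$ at parameter $p$. Then $\alpha(p')\leq v$ for all $p'\in(1/2,p)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bern} and $X_n^Y\preceq e^{nv}Y$ give $\PP(Y\geq ce^{-(n_0+N)v}\EE_{p'}[X_N])\geq c$ for all $N$. Hence $e^{-Nv}\EE_{p'}[X_N]$ is bounded.
\end{proof}

\begin{corollary}\label{cor:leaves}
Formula \eqref{eq:main} remains true when $\alpha(p)$ is replaced by the upper or the lower limit of $N^{-1}\log\EE[X_N^Y]$, uniformly over all leaf laws with $Y\geq0$ and $0<\EE[Y]<\infty$. This includes Bernoulli leaves with any density $q<1$ of zeros.
\end{corollary}

\begin{proof}
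By \eqref{eq:jensen} and Lemma~\ref{lem:bern}, both limits lie in $[\alpha(p-),\alpha(p)]$. Since $\alpha_0(p)$ and $\theta_p$ are continuous in $p$, Theorem~\ref{thm:main} implies \eqref{eq:main} for $\alpha(p-)$ as well.
\end{proof}

\section{The edge profile}\label{sec:edge}

We now pass to the logarithmic scale. Let
\[
\Omega:=\{(u,u')\in[0,\infty)^2:e^{-u}+e^{-u'}>1\},\qquad D[f,g](t):=\iint_\Omega f(t-u)g(t-u')\,du\,du' .
\]
The form $D$ is bilinear and symmetric, and it is nonnegative on nonnegative functions. Its value at $t$ depends only on the values of its arguments on $(-\infty,t]$.

Suppose that $\log Y$ has distribution function $F$ and density $F'$. Then $D[F',F'](t)$ is the probability that two independent copies of $Y$ are each at most $e^t$ while their sum exceeds $e^t$. The distribution function of $\log X_1^Y$ is therefore
\begin{equation}\label{eq:T}
TF=F-(2p-1)F(1-F)-pD[F',F'] .
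\end{equation}
Versions of this identity appear in \cite{AC,Morfe,DHLZ}.

On $\Omega$ we have $\min(u,u')<\log2$, and the section of $\Omega$ at $u$ has length $-\log(1-e^{-u})$. It follows that
\[
K(r,s):=\iint_\Omega e^{-ru-su'}\,du\,du'
\]
is finite and smooth for $r,s>-1$. Clearly $D[e^{rt},e^{st}]=K(r,s)e^{(r+s)t}$. The beta integral and its limiting cases give
\begin{equation}\label{eq:K}
K(r,s)=\frac{1-B(r,s)}{rs},\qquad K(0,s)=\frac{H(s)}s=\frac{\zeta_2}2R(s),\qquad|\Omega|=K(0,0)=\zeta_2 .
\end{equation}
Since $\Omega$ has finite area, continuity of translations in $L^1$ gives
\begin{equation}\label{eq:cont}
|D[f,f](t+r)-D[f,f](t)|\leq o(1)\,\|f\|_\infty^2\qquad(r\to0),
\end{equation}
uniformly in $t$ and in bounded $f$.

The power law of Proposition~\ref{prop:power} has log-density $\theta e^{\theta t}$, which is cut off abruptly at $t=0$. In the barriers this cutoff is replaced by the following profile.

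\begin{lemma}\label{lem:profile}
There is a unique measurable function $\rho:\RR\to[0,1]$ such that
\begin{equation}\label{eq:rho}
\zeta_2\rho=D[\rho,\rho],\qquad\rho(t)=1-e^{\sigma t}+O(e^{2\sigma t})\quad(t\to-\infty).
\end{equation}
It is continuous, positive and nonincreasing. As $t\to\infty$, it decays faster than every exponential.
\end{lemma}

\begin{proof}
Set $\rho_0:=(1-e^{\sigma t})_+$ and $\rho_{n+1}:=D[\rho_n,\rho_n]/\zeta_2$. These functions are nonincreasing and take values in $[0,1]$. The complements $h_n:=1-\rho_n$ satisfy
\[
\zeta_2h_{n+1}=2D[1,h_n]-D[h_n,h_n].
\]
By \eqref{eq:K}, $h_1\leq R(\sigma)e^{\sigma t}=e^{\sigma t}$, so $\rho_1\geq\rho_0$. The iteration preserves order, so $\rho_n$ increases to a solution $\rho$ of the integral equation. In particular, $0\leq h_n\leq e^{\sigma t}$ for all $n$.

Let $M:=1/(1-R(2\sigma))>1$. The bound $h_n\geq e^{\sigma t}-Me^{2\sigma t}$ holds for $n=0$. If it holds for $n$, then
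\[
h_{n+1}\geq e^{\sigma t}-MR(2\sigma)e^{2\sigma t}-e^{2\sigma t}=e^{\sigma t}-Me^{2\sigma t}.
\]
This proves the expansion in \eqref{eq:rho}. For uniqueness, the difference of two solutions is at most $Ce^{2\sigma t}$ in absolute value on $\RR$, for some $C$. The equation improves $C$ to $R(2\sigma)C$, and iterating shows that the difference vanishes.

Continuity follows from \eqref{eq:cont}. At a first zero of $\rho$ we would have $D[\rho,\rho]>0$, so $\rho$ is positive. By dominated convergence, $\rho(\infty)=\rho(\infty)^2$. Since $\rho(\infty)<1$, this limit is $0$. Finally, $\min(u,u')<\log2$ on $\Omega$ gives
\[
\zeta_2\rho(t)\leq2\rho(t-\log2)\int_0^\infty\rho(t-u)\,|\log(1-e^{-u})|\,du .
\]
The integral tends to $0$ as $t\to\infty$. Thus $\rho(t)=o(\rho(t-\log2))$, which gives the stated decay.
\end{proof}

The constant in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:A}
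A:=\int_\RR\bigl(\rho(t)-\mathbf 1_{\{t<0\}}\bigr)\,dt .
\end{equation}
Put $x_*:=e^{\sigma A}$. For $x>0$ let $\rho_x(t):=\rho(t+\sigma^{-1}\log x)$. This translate solves the same integral equation, and
\begin{equation}\label{eq:rhox}
\rho_x(t)=1-xe^{\sigma t}+O(e^{2\sigma t}),\qquad\int_\RR\bigl(\rho_x-\mathbf 1_{\{t<0\}}\bigr)\,dt=\frac1\sigma\log\frac{x_*}x .
\end{equation}

To absorb errors we need strict sub- and supersolutions close to $\rho_x$. Fix
\[
a:=I/4,\qquad\text{so that}\qquad3a<\sigma,\quad a<\tfrac12,\quad4a\log2<I .
\]
For $L>0$ define
\[
\omega(t):=\begin{cases}e^{(\sigma+a)t},&t\leq L,\\ e^{(\sigma+a)L-(t-L)/2},&t\geq L.\end{cases}
\]

\begin{lemma}\label{lem:strict}
There is $L_*>0$ with the following property. For each $L\geq L_*$ there are $\eta_0,c>0$ such that, for all $x\geq x_*/2$ and $0<|\eta|\leq\eta_0$, the function $g:=\rho_x+\eta\omega$ satisfies
\[
\eta^{-1}\bigl(\zeta_2g-D[g,g]\bigr)\geq c\,\omega\qquad\text{on }\RR .
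\]
\end{lemma}

\begin{proof}
The left side equals $\zeta_2\omega-2D[\rho_x,\omega]-\eta D[\omega,\omega]$. We first show that
\[
2D[\rho_x,\omega]\leq\zeta_2R(\sigma+a)\,\omega .
\]
For $t\leq L$ this follows from $\rho_x\leq1$ and \eqref{eq:K}. For $t\geq L$, we use that $\omega(t-u)\leq e^{u/2}\omega(t)$ for all $t\in\RR$ and $u\geq0$. This gives
\[
2D[\rho_x,\omega](t)\leq2\omega(t)\iint_\Omega\rho_{x_*/2}(L-u)\,e^{u'/2}\,du\,du' .
\]
The integral tends to $0$ as $L\to\infty$, so the claimed bound holds for large $L$.

The same property of $\omega$ gives $D[\omega,\omega]\leq K(-\frac12,-\frac12)\|\omega\|_\infty\,\omega$. Since $R(\sigma+a)<1$, it remains to take $\eta_0$ small.
\end{proof}

\section{The near-critical barriers}\label{sec:barriers}

In this section the small parameter is $\theta$. Put
\[
\Lambda=\Lambda(\theta):=\Lambda_0\,\theta^{5/2}e^{-I/\theta}.
\]
Given a fixed number $y>0$, define $p$, $\mu$ and $v$ as functions of $\theta$ by
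\begin{equation}\label{eq:param}
pB(\theta,\theta)-(1-p)=y\Lambda,\qquad\mu:=2p-1,\qquad e^{-\theta v}=2(1-p)=1-\mu .
\end{equation}
Thus $\theta$ is exponentially close to $\theta_p$, and $v$ is slightly larger than $\alpha_0(p)$. By \eqref{eq:K},
\begin{equation}\label{eq:muv}
\mu=p\theta^2K(\theta,\theta)+y\Lambda=\tfrac12\zeta_2\theta^2(1+O(\theta)),\qquad v=\tfrac12\zeta_2\theta\,(1+O(\theta)).
\end{equation}
We will show that $v$ crosses the true exponent at $y=x_*$. Limits are taken as $\theta\downarrow0$. Positive constants $c,C$, and those implicit in $O(\cdot)$, may depend on the fixed parameters but not on $\theta$, $t$ or $k$.

\subsection{The linearized recursion}

For a function $F$ with $F(-\infty)=0$, not necessarily a distribution function, let
\[
\NN[F](t):=F(t)-F(t-v)-\mu F(t)(1-F(t))-pD[F',F'](t).
\]
If $F$ is the distribution function of $\log Y$, then $\NN[F]=TF-F(\cdot-v)$ by \eqref{eq:T}. So $\NN[F]\leq0$ means $X_1^Y\succeq e^vY$, and $\NN[F]\geq0$ means $X_1^Y\preceq e^vY$.

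Let $G(t):=e^{\theta t}$. By \eqref{eq:param} and \eqref{eq:muv}, $\NN[G]=y\Lambda G^2$. More generally,
\begin{equation}\label{eq:expand}
\NN[G+h]=y\Lambda G^2+\LL h+\mu h^2-pD[h',h'],
\end{equation}
where
\begin{equation}\label{eq:L}
\LL h:=h-h(\cdot-v)-\mu(1-2G)h-2pD[G',h'] .
\end{equation}
The operator $\LL$ acts on exponentials by $\LL e^{st}=\bigl(\ell_1(s)-\ell_2(s)G\bigr)e^{st}$, with
\begin{equation}\label{eq:ell}
\ell_1(s):=1-\mu-e^{-sv},\qquad\ell_2(s):=2p\theta sK(\theta,s)-2\mu .
\end{equation}
The equation $\LL\phi=\Lambda G^2$ can therefore be solved by a power series in $G$, which we truncate at $k_*:=\lceil4/\theta\rceil$. Define
\[
w_2:=\frac{\Lambda}{\ell_1(2\theta)},\qquad w_{k+1}:=\frac k{k-1}\,\frac{\ell_2(k\theta)}{\ell_1((k+1)\theta)}\,w_k,
\]
and
\[
\phi:=\sum_{k=2}^{k_*}\frac{w_k}{k-1}G^k,\qquad S:=\sum_{k=2}^{k_*}w_kG^k,\qquad\chi:=\frac{\theta}{\sigma+a}\,e^{at}S .
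\]

\begin{lemma}\label{lem:weights}
For small $\theta$ the weights $w_2,\dots,w_{k_*}$ are positive, and the following hold.
\begin{enumerate}
\item[(i)] $w_{k+1}/w_k=R(k\theta)(1+O(\theta))$ and $w_k\leq C\theta^{-2}\Lambda\,2^k$ for $2\leq k\leq k_*$.
\item[(ii)] $\sum_{k=2}^{k_*}w_k\to1$. For each fixed $r>0$, the terms with $|k\theta-\sigma|>r$ have sum $O(e^{-c/\theta})$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{sec:app}. Part (ii) dictates the choice of $\Lambda$. It implies that, locally uniformly in $t$,
\begin{equation}\label{eq:limits}
\frac{\phi}\theta\to\frac{e^{\sigma t}}\sigma,\qquad\frac{\phi'}\theta\to e^{\sigma t},\qquad\frac\chi\theta\to\frac{e^{(\sigma+a)t}}{\sigma+a},\qquad\frac{\chi'}\theta\to e^{(\sigma+a)t}.
\end{equation}
We also need estimates that are uniform on a half-line.

\begin{lemma}\label{lem:outer}
For small $\theta$, uniformly in $t\leq0$:
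\begin{enumerate}
\item[(i)] $\LL\phi=\Lambda G^2+O(\theta^2e^{2\sigma t})$;
\item[(ii)] $\LL\chi\geq c\theta^2e^{at}S-C\theta^2e^{2\sigma t}$;
\item[(iii)] $e^{2\sigma t}\leq2e^{2at}S$;
\item[(iv)] $S\leq2e^{2at}+o(G^2)$ and $S^2\leq4e^{2at}S+o(\Lambda G^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, \eqref{eq:muv} and \eqref{eq:ell}, uniformly for $s\in[a,5]$,
\[
\ell_1(s)=\tfrac12\zeta_2\theta s\,(1+O(\theta)),\qquad\ell_2(s)=\tfrac12\zeta_2\theta sR(s)\,(1+O(\theta)).
\]
The weights are defined so that the sum $\LL\phi$ telescopes:
\[
\LL\phi=\Lambda G^2-\frac{w_{k_*}}{k_*-1}\,\ell_2(k_*\theta)\,G^{k_*+1}.
\]
Here $w_{k_*}$ is exponentially small. Also $G^{k_*+1}\leq e^{2\sigma t}$ for $t\leq0$, because $k_*\theta\geq4>2\sigma$. This gives (i).

For $3\leq k\leq k_*$, the coefficient of $e^{at}G^k$ in $\LL(e^{at}S)$ is
\[
w_k\ell_1(k\theta+a)-w_{k-1}\ell_2((k-1)\theta+a)=\tfrac12\zeta_2\theta(k\theta+a)\,w_k\Bigl(1-\frac{R(k\theta+a)}{R(k\theta)}+O(\theta)\Bigr).
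\]
This is at least $c\theta w_k$, because $R$ is continuous and strictly decreasing. For $k=2$ the coefficient is $w_2\ell_1(2\theta+a)\geq c\theta w_2$. The remaining term, with $k=k_*+1$, is bounded as in (i). This gives (ii).

The weights with $k\theta\leq\sigma+a$ have sum at least $1/2$, so $S\geq\frac12e^{(\sigma+a)t}$. Since $3a<\sigma$, (iii) follows.

For (iv), write $S=S_0+S_1$, where $S_0$ collects the terms with $k\theta<2a$. Then $S_1\leq2e^{2at}$, and Lemma~\ref{lem:weights}(i) gives $S_0\leq C\theta^{-2}\Lambda\,2^{2a/\theta}G^2$. Since $4a\log2<I$, we obtain $S_0=o(G^2)$ and $S_0^2=o(\Lambda G^2)$. Finally, $S^2\leq2S_1S+2S_0^2$.
\end{proof}

\subsection{Matching with the edge profile}

Fix $L$, $x$ and $\eta$ as in Lemma~\ref{lem:strict}. Assume that $g=\rho_x+\eta\omega$ is positive on $(-\infty,L]$ and that $x+\eta>0$. Take $y:=x+\eta$ in \eqref{eq:param}, and define, for $t\leq L$,
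\begin{equation}\label{eq:F}
F:=G-x\phi+\theta\Psi+\eta\chi,\qquad\Psi(t):=\int_{-\infty}^t\bigl(\rho_x(u)-1+xe^{\sigma u}\bigr)\,du .
\end{equation}
By \eqref{eq:rhox}, $|\Psi|+|\Psi'|\leq Ce^{2\sigma t}$. By \eqref{eq:limits}, locally uniformly on $(-\infty,L]$,
\begin{equation}\label{eq:inner}
\frac{F'}\theta\to g,\qquad\frac{F-1}\theta\to\Xi,\qquad\text{where}\quad\Xi(t):=t+\int_{-\infty}^t(g(u)-1)\,du .
\end{equation}

\begin{lemma}\label{lem:match}
For small $\theta$ we have $0<F'\leq C\theta$ and $\eta\,\NN[F]>0$ on $(-\infty,L]$. Moreover, locally uniformly on this half-line,
\begin{equation}\label{eq:consistent}
\theta^{-2}\NN[F]\to\tfrac12\bigl(\zeta_2g-D[g,g]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
First let $t\leq0$, and put $h:=F-G$. From the definitions and Lemma~\ref{lem:outer}(iii), $|h'|\leq C\theta S$. Every exponent in $S$ is at least $2\theta$, so integration gives $|h|\leq CS$. Since $S$ is increasing and $|\Omega|<\infty$,
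\[
\mu h^2+|D[h',h']|\leq C\theta^2S^2 .
\]
Formula \eqref{eq:L}, together with $v=O(\theta)$, $\mu=O(\theta^2)$ and $0<G'\leq\theta$, gives $|\LL(\theta\Psi)|\leq C\theta^2e^{2\sigma t}$.

Insert these bounds into \eqref{eq:expand}. Using $y-x=\eta$ and Lemma~\ref{lem:outer}, we obtain
\begin{align*}
\eta^{-1}\NN[F]&\geq\Lambda G^2+c\theta^2e^{at}S-C\theta^2\bigl(e^{2\sigma t}+S^2\bigr)\\
&\geq(1-o(1))\Lambda G^2+\theta^2e^{at}S\,\bigl(c-Ce^{at}\bigr).
\end{align*}
Also, $e^{2at}\leq e^{at}G$ when $\theta\leq a$, so Lemma~\ref{lem:outer}(iv) gives
\[
F'\geq\theta(G-CS)\geq\theta G\,\bigl(1-Ce^{at}-o(1)\bigr).
\]
Hence there is $L_0>0$, independent of $\theta$, such that $\eta\,\NN[F]>0$ and $F'>0$ on $(-\infty,-L_0]$ for all small $\theta$. The bound $|F'|\leq C\theta$ follows from $S\leq2$ on $(-\infty,0]$ and from \eqref{eq:inner} on $[0,L]$.

Next, by \eqref{eq:muv} and \eqref{eq:inner}, locally uniformly,
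\[
\theta^{-2}\bigl(F(t)-F(t-v)\bigr)\to\tfrac12\zeta_2g(t),\qquad\mu F(1-F)=O(\theta^3).
\]
Since $F'/\theta$ is uniformly bounded and $\Omega$ has finite area, we also have $\theta^{-2}D[F',F']\to D[g,g]$ locally uniformly. This proves \eqref{eq:consistent}. On the compact interval $[-L_0,L]$, the two strict inequalities now follow from \eqref{eq:inner}, \eqref{eq:consistent} and Lemma~\ref{lem:strict}.
\end{proof}

\subsection{Completing the barriers}

It remains to turn $F$ into a distribution function. By \eqref{eq:rhox} and \eqref{eq:inner}, the matched profile carries too much mass when $x<x_*$ and too little when $x>x_*$. This is what selects the speed.

\begin{proposition}\label{prop:barriers}
Let $p$ and $v$ be given by \eqref{eq:param}.
\begin{enumerate}
\item[(i)] There are values $y<x_*$, arbitrarily close to $x_*$, for which $\alpha(p)\geq v$ for all small $\theta$.
\item[(ii)] There are values $y>x_*$, arbitrarily close to $x_*$, for which $\alpha(p')\leq v$ for all small $\theta$ and all $p'\in(1/2,p)$.
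\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $x\in(x_*/2,x_*)$. By \eqref{eq:rhox}, we can choose $L\geq L_*$ with
\[
L+\int_{-\infty}^L(\rho_x-1)\,dt>0 .
\]
For every sufficiently small $\eta<0$, we then have $\Xi(L)>0$ and $g>0$ on $(-\infty,L]$. The number $y=x+\eta$ can be made as close to $x_*$ as we like.

Let $\theta$ be small. The function $F$ in \eqref{eq:F} is increasing, and $\Xi(-\infty)=-\infty$. By \eqref{eq:inner}, $F$ takes the value $1$ at a point $t_1<L$ that stays in a fixed compact interval. Lemmas~\ref{lem:strict} and~\ref{lem:match} give $\NN[F](t_1)\leq-c\theta^2$.

Let $\widetilde F$ be the distribution function equal to $F$ on $(-\infty,t_1]$ and to $1$ afterwards. We check that $\NN[\widetilde F]\leq0$. For $t\leq t_1$ this is Lemma~\ref{lem:match}. For $t\geq t_1+v$ it is clear, since $\widetilde F(t-v)=1$. For $t_1<t<t_1+v$, \eqref{eq:cont} and $\|\widetilde F'\|_\infty\leq C\theta$ give
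\begin{align*}
\NN[\widetilde F](t)&=1-F(t-v)-pD[\widetilde F',\widetilde F'](t)\\
&\leq1-F(t_1-v)-pD[F',F'](t_1)+o(\theta^2)=\NN[F](t_1)+o(\theta^2)<0 .
\end{align*}
The variable $Y$ whose logarithm has distribution function $\widetilde F$ is positive and bounded. Hence \eqref{eq:lowercomp} yields $\alpha(p)\geq v$.

(ii) Fix $L=L_*$ and $\eta\in(0,\eta_0]$, and take
\[
x:=x_*\exp\Bigl(\sigma\eta\int_\RR\omega\,dt\Bigr).
\]
Then $y=x+\eta$ decreases to $x_*$ as $\eta\downarrow0$. By \eqref{eq:rhox}, $\int_\RR(g-\mathbf 1_{\{t<0\}})\,dt=0$, which says that $-\Xi(L)=\int_L^\infty g\,dt$.

Extend the function \eqref{eq:F} continuously beyond $L$ by setting
\[
F':=\theta(\rho_x+\eta_\theta\omega)\qquad\text{on }(L,\infty),
\]
where $\eta_\theta$ is chosen so that $F(\infty)=1$. By \eqref{eq:inner}, $(1-F(L))/\theta\to\int_L^\infty g\,dt$, and so $\eta_\theta\to\eta$. Thus $F$ is a distribution function for small $\theta$.

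The function $F'/\theta$ is uniformly bounded and converges to the continuous function $g$ locally uniformly on $\RR$. Also $F=1+O(\theta)$ locally uniformly. These are the only facts used to prove \eqref{eq:consistent}, which therefore holds locally uniformly on $\RR$. Combining this with Lemmas~\ref{lem:strict} and~\ref{lem:match}, we get $\NN[F]>0$ on $(-\infty,L_1]$ for any fixed $L_1$, once $\theta$ is small.

To treat the right tail, note that $F'\leq C\theta e^{-t/2}$ on $\RR$ by Lemma~\ref{lem:profile}, and that $F'\geq c\theta e^{-t/2}$ on $(L,\infty)$. Since $K(-\frac12,-\frac12)<\infty$, for $t\geq L+1$ we have
\[
\NN[F](t)\geq c\theta^2e^{-t/2}-C\theta^3e^{-t/2}-C\theta^2e^{-t}.
\]
This is positive for $t\geq L_1$ if $L_1$ is a large constant and $\theta$ is small. Hence $\NN[F]\geq0$ on $\RR$, and Lemma~\ref{lem:upper} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

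Fix $y>0$. The parameter $p=(1+y\Lambda(\theta))/(1+B(\theta,\theta))$ in \eqref{eq:param} is continuous in $\theta$, exceeds $1/2$, and tends to $1/2$ as $\theta\downarrow0$. So every $p$ close to $1/2$ arises from some $\theta$, which can be chosen to tend to $0$ as $p\downarrow1/2$.

By \eqref{eq:alpha0} and \eqref{eq:param},
\[
p\bigl(B(\theta,\theta)-B(\theta_p,\theta_p)\bigr)=y\Lambda(\theta).
\]
Since $\frac{d}{d\theta}B(\theta,\theta)\sim-2\zeta_2\theta$, it follows that $\theta_p\sim\theta$, and then that $\theta_p-\theta\sim y\Lambda(\theta)/(\zeta_2\theta)$. This difference is exponentially small, so $\Lambda(\theta_p)\sim\Lambda(\theta)$. Using $\theta v=\theta_p\alpha_0(p)$ and \eqref{eq:muv}, we find
\[
v-\alpha_0(p)=v\,\frac{\theta_p-\theta}{\theta_p}\sim\frac{y\Lambda(\theta_p)}{2\theta_p}=\tfrac12y\Lambda_0\,\theta_p^{3/2}e^{-I/\theta_p}.
\]

Recall that $C_*=\frac12x_*\Lambda_0$, and let $\kappa>0$. Proposition~\ref{prop:barriers} shows that, for all $p$ close enough to $1/2$ and all $p'\in(1/2,p)$,
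\begin{align*}
\alpha(p)&\geq\alpha_0(p)+(C_*-\kappa)\,\theta_p^{3/2}e^{-I/\theta_p},\\
\alpha(p')&\leq\alpha_0(p)+(C_*+\kappa)\,\theta_p^{3/2}e^{-I/\theta_p}.
\end{align*}
The right side of the second inequality is continuous in $p$. Letting $p\downarrow p'$ gives the same bound with $p'$ on both sides. Since $\kappa$ is arbitrary, \eqref{eq:main} follows. \qed

\section{Summary and discussion}\label{sec:summary}

The near-critical exponent has two parts with different origins. The bulk of the front is a power law that the recursion preserves exactly (Proposition~\ref{prop:power}). It determines every coefficient of the expansion in $\sqrt\eps$, the first of which is \eqref{eq:cdds}. The edge of the front is the profile of Lemma~\ref{lem:profile}. A perturbation of the bulk is amplified by a factor of about $e^{I/\theta_p}$ before it reaches the edge, so the edge affects the speed only at order $\theta_p^{3/2}e^{-I/\theta_p}$. Neither part depends on the law of the leaves (Corollary~\ref{cor:leaves}).

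Several questions remain. The constant $A$ is determined by the monotone iteration in Lemma~\ref{lem:profile}, but we have no closed form for it. Our argument gives no rate for the $o(1)$ in \eqref{eq:main}. The inequality $\alpha\geq\alpha_0$, proved here for $p\leq2/3$, must fail near $p=1$: there $\alpha_0(p)\to\log4$ by Stirling's formula, while $\alpha\leq\log2$. We do not know where it first fails. Finally, the equation $B(\theta,\theta)=(1-p)/p$ has complex roots near $0$ when $p$ is slightly below $1/2$. It would be interesting to know whether they govern the sub-critical limit law in a similar way.

\appendix

\section{Asymptotics of the weights}\label{sec:app}

We prove Lemma~\ref{lem:weights}. Write $s=k\theta$. All estimates are uniform for $2\theta\leq s\leq5$.

\subsection{The ratio of consecutive weights}

Since $e^{-\theta v}=1-\mu$, \eqref{eq:muv} and \eqref{eq:ell} give
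\[
\ell_1((k+1)\theta)=(1-\mu)\bigl(1-(1-\mu)^k\bigr)=kp\theta^2K(\theta,\theta)\Bigl(1-\frac{\zeta_2s}4\theta+O(\theta^2)\Bigr).
\]
The divided difference
\[
M(\theta,s):=\frac{sK(\theta,s)-\theta K(\theta,\theta)}{s-\theta}
\]
extends smoothly to $[0,1]\times[0,5]$, and $M(0,s)=K(0,s)>0$. Again by \eqref{eq:muv} and \eqref{eq:ell},
\[
\ell_2(k\theta)=2p\theta(s-\theta)M(\theta,s)-2y\Lambda=2(k-1)p\theta^2M(\theta,s)\,(1+O(\theta^2)).
\]
The weights are therefore positive for small $\theta$, and
\begin{equation}\label{eq:ratio}
\frac{w_{k+1}}{w_k}=\frac{2M(\theta,s)}{K(\theta,\theta)}\Bigl(1+\frac{\zeta_2s}4\theta+O(\theta^2)\Bigr)=R(s)\exp\bigl(\theta Q(s)+O(\theta^2)\bigr),
\end{equation}
where
\[
Q(s)=\frac{\partial}{\partial\theta}\log\frac{M(\theta,s)}{K(\theta,\theta)}\bigg|_{\theta=0}+\frac{\zeta_2s}4
\]
is smooth on $[0,5]$.

To identify this function with \eqref{eq:Q}, use
\[
\log B(\theta,s)=-\theta H(s)+\tfrac12\theta^2(\zeta_2-H'(s))+O(\theta^3).
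\]
By \eqref{eq:K}, for fixed $s>0$ this gives
\[
K(\theta,s)=\frac{H(s)}s\Bigl(1-\theta\,\frac{\zeta_2-H'(s)+H(s)^2}{2H(s)}+O(\theta^2)\Bigr).
\]
Also $K(\theta,\theta)=\zeta_2-2\zeta_3\theta+O(\theta^2)$, from the Taylor series of $\log\Gamma$. Hence
\[
Q(s)=-\frac{\zeta_2-H'(s)+H(s)^2}{2H(s)}-\frac{\zeta_2}{H(s)}+\frac1s+\frac{2\zeta_3}{\zeta_2}+\frac{\zeta_2s}4,
\]
which is \eqref{eq:Q}.

\subsection{The sum of the weights}

Let $J(s):=\int_0^s\log R(r)\,dr$. The trapezoidal rule and $R(0)=2$ give
\[
\sum_{j=2}^{k-1}\log R(j\theta)=\frac{J(s)}\theta-\frac32\log2-\frac12\log R(s)+O(\theta).
\]
Moreover, $w_2=2\Lambda\zeta_2^{-1}\theta^{-2}(1+O(\theta))$. Multiplying the ratios \eqref{eq:ratio}, we obtain
\begin{equation}\label{eq:wk}
w_k=\frac{\Lambda}{\zeta_2\theta^2\sqrt{2R(s)}}\exp\Bigl(\frac{J(s)}\theta+\int_0^sQ(r)\,dr\Bigr)(1+O(\theta)).
\end{equation}
Part (i) of the lemma follows from \eqref{eq:ratio}, \eqref{eq:wk} and $J(s)\leq s\log2$.

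The function $J$ is strictly concave. Its maximum is $J(\sigma)=I$, and $J''(\sigma)=R'(\sigma)<0$. By \eqref{eq:wk} and the definition of $\Lambda$, the weights with $|k\theta-\sigma|>r$ have an exponentially small sum. Near $\sigma$, the mesh $\theta$ is much smaller than the Gaussian width $\sqrt\theta$, so Laplace's method gives
\[
\sum_{k=2}^{k_*}w_k\sim\frac{\Lambda}{\sqrt2\,\zeta_2\theta^2}\exp\Bigl(\frac I\theta+\int_0^\sigma Q(r)\,dr\Bigr)\cdot\frac1\theta\sqrt{\frac{2\pi\theta}{|R'(\sigma)|}}=\frac{\Lambda\,e^{I/\theta}}{\Lambda_0\,\theta^{5/2}}=1 .
\]
This proves part (ii). \qed

\begin{thebibliography}{9}

\bibitem{AB} D.~J. Aldous and A.~Bandyopadhyay, A survey of max-type recursive distributional equations, \emph{Ann. Appl. Probab.} \textbf{15} (2005), 1047--1110.

\bibitem{AHR} J.~An, C.~Henderson, and L.~Ryzhik, Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation, arXiv:2108.07861.

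\bibitem{AC} A.~Auffinger and D.~Cable, Pemantle's min-plus binary tree, arXiv:1709.07849.

\bibitem{CDDS} X.~Chen, B.~Derrida, T.~Duquesne, and Z.~Shi, The distance on the slightly supercritical random series-parallel graph, \emph{Adv. Appl. Probab.} (2026).

\bibitem{CDS} X.~Chen, T.~Duquesne, and Z.~Shi, Hipster random walks, random series-parallel graph and random homogeneous systems, arXiv:2511.16880.

\bibitem{DHLZ} R.~Ding, Z.~He, Y.~Liang, and Y.~Zheng, Distance and resistance on random series-parallel graphs: logarithmic speeds and near-critical asymptotics, arXiv:2609.23802.

\bibitem{HJ} B.~M. Hambly and J.~Jordan, A random hierarchical lattice: the series-parallel graph and its properties, \emph{Adv. Appl. Probab.} \textbf{36} (2004), 824--838.

\bibitem{Men} J.~R.~G. Mendon\c{c}a, Finite-depth scaling and an exact Bernoulli-leaf identity for the min-plus process on the binary tree, arXiv:2608.12295.

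\bibitem{Morfe} P.~S. Morfe, Analysis of a class of recursive distributional equations including the resistance of the series-parallel graph, arXiv:2511.11036.

\end{thebibliography}

\end{document}
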